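\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title{A Subspace Theorem at every height for $q$-series,\\
and the irrationality of a $q$-dilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a version of Schmidt's Subspace Theorem for values of
solutions of linear $q$-difference equations of arbitrary order. Here
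$q$ is any rational number with $0<|q|<1$. In particular, let $f$ be a
solution that is not a rational function. For every $H$, the Roth
inequality $|f(\alpha)-a/b|\geq b^{-2}H^{-\eps}$ $(|a|,b\leq H)$ holds
at all rational points $\alpha$ of logarithmic height at most
$\gamma\sqrt{\log H}$, apart from a bounded number of classes modulo
$q^{\Z}$. These classes may depend on $H$, but the bound does not. We
also settle a problem left open by Smet and Van Assche: for every
integer $p\geq2$ and every rational $\alpha$ with $0<|\alpha|<1$, the
number $\sum_{k\geq1}k\alpha^k/(1-p^{-k})$ is irrational, with measure
of irrationality less than $12.82$.
\end{abstract}

Key words: $q$-difference equations, Subspace Theorem, measure of
irrationality, $q$-zeta function

\section{Introduction}

For $0<|q|<1$ and a positive integer $s$, put
\[ \zeta_{\alpha,q}(s)=\sum_{k=1}^\infty\frac{k^{s-1}\alpha^k}{1-q^k},
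   \qquad 0<|\alpha|<1. \]
The choice $\alpha=q$ gives the $q$-zeta value $\zeta_q(s)$. For
rational $\alpha$ and $q$ one expects these numbers to be irrational
and to have measure of irrationality $\mu=2$. Recall that $\mu(x)$ is
the infimum of the exponents $\mu$ for which $|x-a/b|<b^{-\mu}$ has
only finitely many solutions.

Much less is known, even when $q=1/p$ with an integer $p\geq2$. In
that case Borwein \cite{Bo} proved that $\zeta_{\alpha,q}(1)$ is
irrational. Zudilin \cite{Zu1} obtained $\mu(\zeta_q(1))<2.47$, and Smet
and Van Assche \cite{SV} obtained $\mu(\zeta_q(2))<3.9$. The latter
authors point out that their approximants are too weak to prove the
irrationality of $\zeta_{\alpha,q}(2)$ \cite[Remark 4.2]{SV}. The values
$\zeta_q(2s)$ are transcendental by Nesterenko's theorem \cite{Ne}, and
Krattenthaler, Rivoal and Zudilin \cite{KRZ} showed that infinitely
many $\zeta_q(2s+1)$ are irrational. Recent measures for other
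$q$-series can be found in \cite{KY}. For more general $q$-difference
equations there are the dimension estimates of Amou, Matala-aho and
V\"a\"an\"anen \cite{AMV}. There is also a theorem of Duverney
\cite{Du}: for integer $1/q$, certain solutions of first order
equations take algebraic values of bounded degree at only finitely
many rational points modulo $q^{\Z}$. We know of no result for such
series that reaches the exponent $2$, even for most points $\alpha$.
The purpose of this paper is to prove one.

From now on $q$ is a rational number with $0<|q|<1$. A function $f$,
meromorphic on $\C^*$, is called \emph{$q$-holonomic} if the functions
$f(q^nz)$, $n\in\Z$, span a finite-dimensional space over $\Q(z)$.
Examples are the functions $z\mapsto\zeta_{z,q}(s)$, theta and partial
theta functions, and all convergent basic hypergeometric series with
rational parameters. A set $\alpha q^{\Z}$ is called an \emph{orbit}.
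For a reduced fraction we write $h(u/v)=\log\max(|u|,|v|)$, and
$\|\cdot\|$ is the maximum norm.

\begin{theorem}\label{main}
Let $f_1,\dots,f_r$ be $q$-holonomic and linearly independent over
$\C(z)$, and let $\eps>0$. There are constants $N$ and $\gamma>0$ with
the following property. For every $H>1$, all $\alpha\in\Q^*$ with
$h(\alpha)\leq\gamma\sqrt{\log H}$, outside at most $N$ orbits, satisfy
\begin{equation}\label{schmidt}
 \left|a_1f_1(\alpha)+\dots+a_rf_r(\alpha)\right|\;
 \prod_{l=1}^r\max(1,|a_l|)\;\geq\;\|\ba\|\,H^{-\eps}
\end{equation}
for every $\ba\in\Z^r$ with $0<\|\ba\|\leq H$.
\end{theorem}

In particular the linear form is at least $H^{-(r-1)-\eps}$. For real
values the exponent $r-1$ is best possible, by Dirichlet's theorem. The
theorem applies to $1,\zeta_{z,q}(1),\dots,\zeta_{z,q}(s)$ for every
$s$, because $\zeta_{z,q}(j)$ has a pole of exact order $j$ at each
point $z=q^{-n}$, $n\geq0$. It also applies to the powers
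$1,f,\dots,f^n$ of any $q$-holonomic $f\notin\C(z)$.

Theorem~\ref{main} is a special case of the next result. Let
\[ L_j(z;\bx)=f_{j1}(z)x_1+\dots+f_{jr}(z)x_r,\qquad j=1,\dots,m, \]
be linear forms with $q$-holonomic coefficients. Let $c_1,\dots,c_m$ be
real numbers, and let $e_1,\dots,e_r\geq0$. Suppose that
$T\subseteq\C(z)^r$ is a subspace with basis $\bx_1,\dots,\bx_t$. A set
of $t$ linear forms is \emph{independent on $T$} if the determinant of
their values at $\bx_1,\dots,\bx_t$ is not identically zero. Define
\[ c(T)=\min_J\sum_{j\in J}c_j,\qquad e(T)=\max_{J'}\sum_{l\in J'}e_l. \]
Here $\{L_j\}_{j\in J}$ and $\{x_l\}_{l\in J'}$ run over the sets of $t$
forms, respectively $t$ coordinates, that are independent on $T$, and
an empty minimum is $+\infty$.

\begin{theorem}\label{sub}
Suppose that $c(T)<e(T)$ for every non-zero subspace
$T\subseteq\C(z)^r$. There are constants $N$ and $\gamma>0$ with the
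following property. For every $H>1$ and all integers
$M_l\geq H^{e_l}$, the points $\alpha\in\Q^*$ with
$h(\alpha)\leq\gamma\sqrt{\log H}$ for which the system
\begin{equation}\label{system}
 0<\|\ba\|\leq H,\qquad M_l\mid a_l\ \ (l\leq r),\qquad
 |L_j(\alpha;\ba)|\leq H^{c_j}\ \ (j\leq m)
\end{equation}
has a solution $\ba\in\Z^r$ lie in at most $N$ orbits.
\end{theorem}

The hypothesis is modelled on the form that Faltings and W\"ustholz
\cite{FW} gave to Schmidt's Subspace Theorem \cite{Sc}. For almost all
real $\alpha$, inequalities like (\ref{schmidt}) follow from the work of
Kleinbock and Margulis \cite{KM}, which gives no information at rational
points. For a single function we obtain the following. Part (c) is an
analogue of a theorem of Adamczewski and Bugeaud \cite{AB} on algebraic
numbers.

\begin{corollary}\label{cor}
Let $f\notin\C(z)$ be $q$-holonomic and let $\eps>0$.
\begin{enumerate}
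\item[(a)] There are $N$ and $\gamma>0$ such that, for every $H>1$, all
$\alpha\in\Q^*$ with $h(\alpha)\leq\gamma\sqrt{\log H}$ outside at most
$N$ orbits satisfy
\[ \left|f(\alpha)-\frac ab\right|\geq b^{-2}H^{-\eps}
   \qquad(|a|\leq H,\ 1\leq b\leq H). \]
\item[(b)] There is a constant $C$ such that all but $O(X\log X)$ of the
$\asymp X^2$ rational numbers $\alpha$ with $h(\alpha)\leq\log X$ satisfy
$|f(\alpha)-a/b|\geq\max(|a|,b)^{-2-\eps}$ in the whole range
\[ \exp(C\log^2X)\leq\max(|a|,b)\leq\exp\exp X. \]
\item[(c)] Let $\beta\geq2$ and $C\geq1$ be integers. Consider the
$\alpha\in\Q^*$ for which $f(\alpha)$ is real and has, for all large $n$,
at most $Cn$ different blocks of $n$ digits in base $\beta$. These
$\alpha$ lie in finitely many orbits.
\end{enumerate}
\end{corollary}

The exceptional orbits in Theorem~\ref{main} may move with $H$. We
therefore do \emph{not} prove $\mu(f(\alpha))=2$ for any individual
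$\alpha$, and we say nothing new about the numbers $\zeta_q(s)$
themselves. For the problem of \cite{SV}, however, a separate argument
gives a result without exceptions.

\begin{theorem}\label{dilog}
Let $q=1/p$ with an integer $p\geq2$, and let $\alpha\in\Q$ with
$0<|\alpha|<1$. Then $\zeta_{\alpha,q}(2)$ is irrational, and
\[ \mu\left(\zeta_{\alpha,q}(2)\right)\leq\frac{24\pi^2}{4\pi^2-21}<12.82. \]
\end{theorem}

Approximants attached to a single orbit lose a constant in the
exponent, since the arithmetic cost and the analytic gain are both of
size $\exp(cn^2)$. To prove Theorem~\ref{sub} we take solutions of
(\ref{system}) on many orbits and use them as the residues of one
rational function with zeros of high order at $0$ and $\infty$. The
gain then grows faster with the number of orbits than the cost. This
turns the numerical approximations into a functional approximation of
almost the same quality, which a determinant rules out.

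Several ingredients have predecessors. Bundschuh and Waldschmidt
\cite{BW} applied Gel'fond--Schneider interpolation to $q$-difference
equations; see also \cite{Du}. The auxiliary system of Section~3.1 is
inspired by Chudnovsky's graded Pad\'e approximations for $E$-functions
\cite{Ch,FR}. Lemma~\ref{degree} is a difference analogue of a step in
Shidlovskii's lemma \cite{Sh}. The proof of Theorem~\ref{dilog} uses
determinants in the spirit of B\'ezivin \cite{Be} and Zudilin
\cite{Zu2}.

Two elementary lemmas will be needed. The first is Siegel's lemma
\cite[Lemma 2.9.1]{BG}.

\begin{lemma}\label{siegel}
A system of $k$ homogeneous linear equations in $n>k$ unknowns, with
integer coefficients of absolute value at most $X\geq1$, has a non-zero
integer solution of norm at most $(nX)^{k/(n-k)}$.
\end{lemma}

For a polynomial, or a vector of polynomials, $\|\cdot\|$ denotes the
largest modulus of a coefficient.

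\begin{lemma}\label{divide}
Let $\Omega'\subsetneq\Omega$ be concentric closed discs. There is a
constant $C$ such that
\[ \|Q\|\,\max_{\Omega'}|\psi|\leq(Cn)^n\max_\Omega|Q\psi| \]
for all $n\geq1$, all polynomials $Q$ of degree at most $n$, and all
$\psi$ holomorphic on $\Omega$.
\end{lemma}

\begin{proof}
Some concentric circle between the two boundaries has distance
$\gg1/n$ from every root $\zeta$ of $Q$. On this circle
$1+|\zeta|\leq Cn|z-\zeta|$, so that $\|Q\|\leq(Cn)^n|Q(z)|$. Now apply
the maximum principle to $\psi$.
\end{proof}

\begin{remark}
\rm Exceptional orbits do occur, since one may replace $f$ by
$f-f(\alpha_0)$. The order $\sqrt{\log H}$ cannot be increased either.
For $f=1/\theta$, with $\theta$ as below, we have
$|f(\alpha q^n)|=|q|^{n^2/2+O(n)}$ on every orbit other than $q^{\Z}$.
This is smaller than $H^{-\eps}$ once $n$ is a large multiple of
$\sqrt{\log H}$.
\end{remark}

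\section{Some $q$-calculus}

We collect the notation and the standard facts that will be used.
\begin{itemize}
\item The function $\theta(z)=\prod_{j\geq0}(1-q^jz)(1-q^{j+1}/z)$ is
holomorphic on $\C^*$, vanishes exactly on $q^{\Z}$, and satisfies
$\theta(qz)=-z^{-1}\theta(z)$.
\item The $q$-holonomic functions form a ring containing $\C$ and
$\Q(z)$. Finitely many of them, with all their shifts, span a space
over $\Q(z)$ with a finite basis $\varphi=(\varphi_\lambda)$. As a column
vector it satisfies $\varphi(qz)=S(z)\varphi(z)$, where $S$ is invertible
over $\Q(z)$.
\item For $A\in GL_D(\Q(z))$ and $n\geq0$ we put
\[ A_n(z)=A(q^{n-1}z)\cdots A(qz)A(z). \]
The map $\phi(\bv)=\bv(qz)A(z)$ on row vectors is a semilinear
bijection of $\C(z)^D$, and $\phi^n(\bv)=\bv(q^nz)A_n(z)$. It also acts
on the exterior powers.
\item Suppose that the orbit of $\alpha\in\Q^*$ contains no pole of
$A^{\pm1}$, and that $h(\alpha)\leq K$ and $0\leq n\leq K$, with
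$K\geq1$. Then the entries of $A_n(\alpha)^{-1}$ have size $e^{O(K^2)}$
and a common denominator $e^{O(K^2)}$, since each factor contributes
$e^{O(K)}$.
\end{itemize}

\begin{lemma}\label{growth}
Given finitely many $q$-holonomic functions $f$, there are a constant
$\kappa\geq1$ and a finite product $\Theta$ of functions
$\theta(z/\zeta)$ such that every $\Theta f$ is holomorphic on $\C^*$ and
\[ |\Theta(z)|,\ |\Theta(z)f(z)|\leq\exp\left(\kappa+\kappa\log^2|z|\right). \]
\end{lemma}

\begin{proof}
Take $\varphi$ and $S$ as above. The vector $\varphi$ has finitely many
poles in $|q|\leq|z|\leq1$. Along an orbit its pole order can change only
at the finitely many poles of $S^{\pm1}$. So the poles of $\varphi$, and
those of each $f$, lie in finitely many orbits and have bounded order.
A suitable product $\Theta$ removes them.

Choose $\rho>0$ so that the circles $|z|=\rho|q|^n$, $n\in\Z$, avoid the
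poles of $\varphi$, of $S^{\pm1}$ and of the coordinates of each $f$ in the
basis $\varphi$. On the $n$th circle these rational functions are at
most $e^{O(1+|n|)}$. The functional equations then bound $\varphi$,
$\Theta$ and $f$ by $e^{O(1+n^2)}$. The maximum principle gives the
estimate between the circles.
\end{proof}

\begin{lemma}\label{degree}
Given $A$, there is a constant $C_0$ such that, for $1\leq g\leq D$,
every $\phi$-stable line in $\bigwedge^g\C(z)^D$ is spanned by a vector
of polynomials of degree at most $C_0$.
\end{lemma}

\begin{proof}
Let $\bw_1,\dots,\bw_k$ be a maximal linearly independent family of
vectors spanning stable lines, say $\phi(\bw_i)=\lambda_i\bw_i$. Any
stable line is spanned by a vector $\sum b_i\bw_i$ in which some
$b_{i_0}$ equals $1$. Comparing coefficients gives
$\lambda_i(z)b_i(qz)=\lambda_{i_0}(z)b_i(z)$. The quotient of two non-zero
rational solutions of this equation is invariant under $z\mapsto qz$,
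hence constant. So, up to constant factors, there are only finitely many
possibilities for the $b_i$.
\end{proof}

\section{From numerical to functional approximations}

In this section and the next we assume the hypothesis of
Theorem~\ref{sub}. The difference $c(T)-e(T)$ takes finitely many
values, so there is a $\delta$ with $0<\delta\leq1$ and
\begin{equation}\label{delta}
 c(T)-e(T)\leq-\delta\dim T\qquad\text{for all }T.
\end{equation}

\subsection{An auxiliary system}

The coefficients of $L_j$ need not satisfy a $q$-difference system of
size $r$, and adjoining the missing functions would spoil the exponent.
We use a larger system instead, which is close to a direct sum of
shifted copies of the given forms.

Let $\varphi$ be a basis as in Section~2 for the functions $f_{jl}$, and
write
\begin{equation}\label{sdef}
 f_{jl}(q^nz)=\sum_\lambda s_{jl\lambda}(n;z)\,\varphi_\lambda(z),
 \qquad s_{jl\lambda}(n;z)\in\Q(z).
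\end{equation}
We regard the $s_{jl\lambda}$ as elements of the ring of all sequences
$\Z\to\Q(z)$. This ring has the semilinear automorphism
$(\tau s)(n;z)=s(n-1;qz)$. Replacing $(n,z)$ by $(n-1,qz)$ in
(\ref{sdef}) shows that $\tau$ multiplies the row
$(s_{jl\lambda})_\lambda$ by $S^{-1}$.

Let $U_k$ be the $\Q(z)$-span of all products of at most $k$ of the
sequences $s_{jl\lambda}$, including the constant sequence $1$. Then
$\tau U_k=U_k$. The dimension of $U_k$ grows at most polynomially in $k$,
so we can fix $k$ such that $d=\dim U_{k+1}$ and $\tilde d=\dim U_k$
satisfy
\begin{equation}\label{folner}
 d-\tilde d\leq\frac{\delta d}{4r}.
\end{equation}

Choose a basis $\bu=(u_1,\dots,u_d)$ of $U_{k+1}$ such that
$\tilde\bu=(u_1,\dots,u_{\tilde d})$ is a basis of $U_k$ and $u_1=1$.
After subtracting multiples of $u_1$ from the other $u_i$, we have
$\bu(0)=(1,0,\dots,0)$. The rows $\bu(n)$, $n\in\Z$, span $\Q(z)^d$, and
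the rows $\tilde\bu(n)$ span $\Q(z)^{\tilde d}$. Since $\tau\bu$ and
$\tau\tilde\bu$ are again bases, there are invertible matrices $B$ and
$\tilde B$ over $\Q(z)$ with
\begin{equation}\label{ushift}
 \bu(n+1;z)=\bu(n;qz)B(z),\qquad
 \tilde\bu(n+1;z)=\tilde\bu(n;qz)\tilde B(z).
\end{equation}

Put $D=rd$ and $A=\mathrm{diag}(B,\dots,B)$, and let $\phi$ be the map
attached to $A$. A row vector of length $D$ consists of $r$ \emph{blocks}
of length $d$. We write $\bx\otimes\by=(x_1\by,\dots,x_r\by)$.

By (\ref{sdef}), for $i\leq\tilde d$ the sequence
$n\mapsto f_{jl}(q^nz)u_i(n;z)$ is a linear combination of
$u_1,\dots,u_d$ with $q$-holonomic coefficients. Hence there are
$D\times\tilde d$ matrices $Y_j$ with $q$-holonomic entries such that
\begin{equation}\label{Ydef}
 \big(\bx\otimes\bu(n;z)\big)\,Y_j(z)=L_j(q^nz;\bx)\,\tilde\bu(n;z)
\end{equation}
for all $n\in\Z$ and all $\bx$. Take $\bx$ constant, replace $z$ by $qz$,
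multiply by $\tilde B(z)$, and compare with (\ref{Ydef}) for $n+1$. The
vectors $\bx\otimes\bu(n;qz)$ span the whole space, so
$Y_j(qz)\tilde B(z)=A(z)Y_j(z)$. By iteration,
\begin{equation}\label{Yshift}
 Y_j(q^nz)\,\tilde B_n(z)=A_n(z)\,Y_j(z),\qquad n\geq0.
\end{equation}

Apply Lemma~\ref{growth} to the entries of the $Y_j$, which include the
$f_{jl}$, and put $G_j=\Theta Y_j$. We call an orbit \emph{regular} if
it contains no zero of $\Theta$ and no pole of $B^{\pm1}$ or
$\tilde B^{\pm1}$. All but finitely many orbits are regular.

Finally, fix integers $n_1,\dots,n_{\tilde d}$ such that the matrix $U$
with rows $\tilde\bu(n_i)$ is invertible. Fix also a closed disc
$\Omega\subset\C^*$ that meets only regular orbits and contains no pole
of $U^{-1}$, and a smaller concentric disc $\Omega'$.

\subsection{The approximation problem}

Let $\omega$ be a large integer, let $H$ be large in terms of $\omega$, and
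put
\[ K=\left\lfloor\left(\omega^{-5}\log H\right)^{1/2}\right\rfloor,
   \qquad E=\omega^3K. \]
Then $\omega^5K^2\leq\log H\leq2\omega^5K^2$. Implied constants will depend
only on the objects fixed so far, and \emph{not on $\omega$ or $H$}. Thus a
factor $e^{O(\omega^4K^2)}$ is $H^{O(1/\omega)}$.

We will derive a contradiction from the following assumption: there are
$\omega^4$ points $\alpha_i\in\Q^*$ in distinct regular orbits, with
$h(\alpha_i)\leq K$, at which (\ref{system}) has solutions $\ba_i$.

For $\nu=(i,n)$ with $0\leq n<K$, put $z_\nu=\alpha_iq^n$. These are
$\omega^4K$ distinct rational numbers with $h(z_\nu)=O(K)$. By Section~2
there is a positive integer $k_\nu\leq e^{O(EK)}$ such that
$\by_\nu=k_\nu\bu(0)B_n(\alpha_i)^{-1}$ satisfies $z_\nu^k\by_\nu\in\Z^d$
for $|k|\leq E$. Put
\[ \bb_\nu=\ba_i\otimes\by_\nu
   =k_\nu\big(\ba_i\otimes\bu(0)\big)A_n(\alpha_i)^{-1}. \]
By (\ref{Yshift}) and (\ref{Ydef}),
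\[ \bb_\nu Y_j(z_\nu)
   =k_\nu L_j(\alpha_i;\ba_i)\,\tilde\bu(0)\tilde B_n(\alpha_i)^{-1}. \]
Since $|\Theta(z_\nu)|\leq e^{O(K^2)}$, it follows that
\begin{equation}\label{bsize}
 \|z_\nu^k\bb_\nu\|\leq H^{1+O(1/\omega)}\quad(|k|\leq E),\qquad
 \|\bb_\nu G_j(z_\nu)\|\leq H^{c_j+O(1/\omega)}.
\end{equation}

We look for integers $t_\nu$, not all zero, such that the vector
\[ R(z)=\sum_\nu\frac{t_\nu\bb_\nu}{z-z_\nu} \]
is $O(z^E)$ at $0$ and $O(z^{-E-1})$ at $\infty$. This amounts to the
orthogonality conditions
\begin{equation}\label{orth}
 \sum_\nu t_\nu z_\nu^k\,\bb_\nu=0,\qquad -E\leq k<E.
\end{equation}

\subsection{Integer polynomials}

The conditions (\ref{orth}) are $2D\omega^3K$ equations with integer
coefficients in $\omega^4K$ unknowns. By (\ref{bsize}) and
Lemma~\ref{siegel} there is a non-zero solution with
\begin{equation}\label{tsize}
 |t_\nu|\leq H^{O(1/\omega)}.
\end{equation}
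More than $2E$ of the $t_\nu$ are non-zero. Otherwise (\ref{orth}) and
Vandermonde's determinant would give $t_\nu\bb_\nu=0$ for all $\nu$.

Let $\Pi(z)=\prod_\nu\mathrm{den}(z_\nu)(z-z_\nu)$, where $\mathrm{den}$ is
the denominator, and put
\[ P=\Pi R,\qquad \bv_n=\phi^n(P). \]
Then $P$ is a non-zero vector of integer polynomials of degree less
than $\omega^4K$, and its $l$th block is divisible by $M_l$. For
$\nu=(i,n)$ we have
\[ \bv_n(\alpha_i)=P(z_\nu)A_n(\alpha_i)
   =\Pi'(z_\nu)\,t_\nu k_\nu\;\ba_i\otimes\bu(0). \]
Each $i$ accounts for only $K$ indices $\nu$, so we have proved:

\begin{lemma}\label{many}
For more than $2\omega^3$ indices $i$ there is an $n\geq0$ such that
$\bv_n(\alpha_i)$ is a non-zero multiple of $\ba_i\otimes\bu(0)$.
\end{lemma}

\subsection{Estimate for the error term}

\begin{lemma}\label{error}
For $z\in\Omega$, $0\leq n<D$ and $1\leq j\leq m$,
\[ \|\bv_n(z)\|\leq H^{1+O(1/\omega)},\qquad
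   \|\bv_n(z)Y_j(z)\|\leq H^{c_j+O(1/\omega)}. \]
\end{lemma}

\begin{proof}
Expanding $1/(w-z_\nu)$ in a finite geometric series and using
(\ref{orth}), we find for either sign
\[ R(w)=\sum_\nu\frac{t_\nu\bb_\nu}{w-z_\nu}
        \left(\frac{z_\nu}{w}\right)^{\pm E}. \]
Let $\rho=E/(2\kappa)$. Since $\log|z_\nu|=O(K)$ and $\omega$ is large, all
$z_\nu$ lie between the circles $|w|=e^{\pm\rho}$, and
$|w|\leq2|w-z_\nu|$ on these circles. On them (\ref{bsize}),
(\ref{tsize}) and Lemma~\ref{growth} give
\[ \|wR(w)G_j(w)\|\leq H^2\exp\left(-E\rho+\kappa\rho^2+O(EK)\right)
   \leq H^{3-\omega/(8\kappa)}, \]
because $E\rho-\kappa\rho^2=E^2/(4\kappa)$ and
$E^2\geq\frac12\omega\log H$. For large $\omega$ this is at most $H^{c_j}$.

Let $\Gamma$ be the oriented boundary of the annulus between the two
circles, and let $z$ lie in the fixed compact set
$\bigcup_{0\leq n<D}q^n\Omega$. By the residue theorem,
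\[ P(z)G_j(z)=\sum_\nu\frac{\Pi(z)}{z-z_\nu}\,t_\nu\bb_\nu G_j(z_\nu)
   +\frac{\Pi(z)}{2\pi i}\int_\Gamma\frac{R(w)G_j(w)}{w-z}\,dw. \]
The polynomials $\Pi(z)$ and $\Pi(z)/(z-z_\nu)$ are at most
$e^{O(\omega^4K^2)}$ on this set. With (\ref{bsize}) and (\ref{tsize}) we
obtain
\[ \|P(z)\|\leq H^{1+O(1/\omega)},\qquad
   \|P(z)G_j(z)\|\leq H^{c_j+O(1/\omega)}. \]
The function $\Theta$ has no zero on the compact set. The lemma follows,
since $\bv_n(z)=P(q^nz)A_n(z)$ and, by (\ref{Yshift}),
$\bv_n(z)Y_j(z)=P(q^nz)Y_j(q^nz)\tilde B_n(z)$.
\end{proof}

\section{Proof of the Subspace Theorem}

\subsection{A lower bound for the rank}

Let $g\geq1$ be maximal such that $\bv_0,\dots,\bv_{g-1}$ are linearly
independent over $\C(z)$, and let $V$ be their span. Then
$\phi(V)\subseteq V$, hence $\phi(V)=V$. By Lemma~\ref{degree} the line
$\bigwedge^gV$ is spanned by a vector $\bw$ of coprime polynomials of
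degree at most $C_0$. We normalize it by $\|\bw\|=1$.

\begin{lemma}\label{rank}
If $2\omega^3\geq C_0$, then $g\geq d$.
\end{lemma}

\begin{proof}
Let $F=\C(z)^r\otimes\bu(0)$, and let $\bw_F$ be a constant vector
spanning $\bigwedge^rF$. We have $\bw\wedge\bv_n=0$ for all $n$. For the
indices $i$ of Lemma~\ref{many} this gives
$\bw(\alpha_i)\wedge(\ba_i\otimes\bu(0))=0$, and therefore
$\bw(\alpha_i)\wedge\bw_F=0$. So the polynomial vector $\bw\wedge\bw_F$, of
degree at most $C_0$, has more than $C_0$ zeros and vanishes
identically.

This means that $V$ contains a vector $\bx(z)\otimes\bu(0)$ with
$\bx\neq0$. By (\ref{ushift}) it contains $\bx(q^nz)\otimes\bu(n)$ for every
$n\in\Z$. Choosing $d$ values of $n$ with linearly independent $\bu(n)$,
we get $d$ linearly independent vectors in $V$.
\end{proof}

\subsection{Choice of a determinant}

We consider the following finitely many linear forms on $\C(z)^D$: the
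columns of $Y_jU^{-1}$, to which we give the weight $c_j$, and the $D$
coordinates, to which we give the weight $1$. For a set $I$ of these
forms, $c(I)$ is the sum of their weights. For a set $I'$ of
coordinates, $e(I')$ is the sum in which each coordinate from the $l$th
block contributes $e_l$.

\begin{lemma}\label{select}
Let $V^*\subseteq\C(z)^D$ be any subspace of dimension $g\geq d$. There are
a set $I$ of $g$ forms and a set $I'$ of $g$ coordinates, each independent
on $V^*$, with
\begin{equation}\label{good}
 c(I)-e(I')\leq-\delta/2.
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be the space of all vectors
$\sum_{i\leq\tilde d}\bx_i\otimes\bu(n_i)$ with $\bx_i\in\C(z)^r$. The
$\bx_i$ are determined by the vector, and $W$ has codimension
$r(d-\tilde d)$. By (\ref{Ydef}), the $i$th column of $Y_jU^{-1}$ takes the
value $L_j(q^{n_i}z;\bx_i)$ on such a vector.

Put $V_0=V^*\cap W$ and $g_0=\dim V_0$, so that
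$g-g_0\leq r(d-\tilde d)$. Let $T_i$ be the space of components $\bx_i$ of
those vectors in $V_0$ for which $\bx_1=\dots=\bx_{i-1}=0$. Then
$\sum_i\dim T_i=g_0$.

Apply (\ref{delta}) to the image of $T_i$ under the substitution
$z\mapsto q^{-n_i}z$. We obtain sets $J_i$ and $J_i'$ of $\dim T_i$ indices
with the following properties. The forms $L_j(q^{n_i}z;\cdot)$,
$j\in J_i$, are independent on $T_i$, so are the coordinates $x_l$,
$l\in J_i'$, and
\[ \sum_{j\in J_i}c_j-\sum_{l\in J_i'}e_l\leq-\delta\dim T_i. \]

Take the $i$th column of $Y_jU^{-1}$ for all $i$ and all $j\in J_i$. These
$g_0$ forms are independent on $V_0$, since their matrix is block
triangular in a basis adapted to the $T_i$. For the same reason the $g_0$
forms $(\bx_i)_l$, $l\in J_i'$, are independent on $V_0$. On $W$, the form
$(\bx_i)_l$ is a linear combination of coordinates of the $l$th block. By
multilinearity of the determinant we can replace each of them by a single
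coordinate of that block and keep the independence.

Complete both families by $g-g_0$ coordinates to sets $I$ and $I'$ that are
independent on $V^*$. Since $e_l\geq0$ and $\delta\leq1$, (\ref{folner})
gives
\[ c(I)-e(I')\leq-\delta g_0+(g-g_0)\leq-\delta g+2r(d-\tilde d)
   \leq-\frac{\delta d}{2}. \qedhere \]
\end{proof}

We need this uniformly in the subspace. For
$\bw^*\in\bigwedge^g\C[z]^D$, let $\langle\bw^*,I\rangle$ be the value at
$\bw^*$ of the exterior product of the forms in $I$. It is holomorphic on
$\Omega$. Let $w^*_{I'}$ be the coordinate of $\bw^*$ indexed by $I'$.

The vectors $\bw^*$ of degree at most $C_0$ and norm $1$ that are
decomposable over $\C(z)$ form a compact set, since decomposability is
expressed by the Pl\"ucker equations. On this set consider the function
\[ \max_{(I,I')}\ \|w^*_{I'}\|\,\max_{\Omega'}|\langle\bw^*,I\rangle|, \]
where $(I,I')$ runs over the pairs satisfying (\ref{good}). It is
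continuous, and for $d\leq g\leq D$ it is positive by Lemma~\ref{select}.
So it is bounded below by a constant $\eta>0$ that does not depend on
$\omega$ or $H$. By Lemma~\ref{rank} this applies to $\bw$, and there is a
pair $(I,I')$ satisfying (\ref{good}) with
\begin{equation}\label{eta}
 w_{I'}\neq0,\qquad\max_{\Omega'}|\langle\bw,I\rangle|\geq\eta.
\end{equation}

\subsection{Proof of Theorem~\ref{sub}}

Fix a non-zero $\chi\in\Z[z]$ such that $\chi B_n$ has entries in $\Z[z]$
for $0\leq n<D$. For $0\leq n<g$ put
\[ \hat\bv_n=\mathrm{den}(q)^{D\omega^4K}\,\chi\,\bv_n. \]
These are vectors of integer polynomials of degree $O(\omega^4K)$, their
$l$th blocks are divisible by $M_l$, and they still satisfy the estimates of
Lemma~\ref{error}. As the coordinates of $\bw$ are coprime,
\[ \hat\bv_0\wedge\dots\wedge\hat\bv_{g-1}=Q\,\bw \]
with a non-zero polynomial $Q$ of degree $O(\omega^4K)$.

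The polynomial $Qw_{I'}$ is not zero. Its coefficients are integers, and
they are divisible by a product of the $M_l$ which is at least
$H^{e(I')}$. Hence $\|Q\|\geq H^{e(I')}/(C_0+1)$. Now Lemma~\ref{divide}
and (\ref{eta}) give
\[ \max_\Omega|Q\langle\bw,I\rangle|\geq H^{e(I')-O(1/\omega)}. \]
On the other hand, $Q\langle\bw,I\rangle$ is the determinant of the values
of the forms in $I$ at $\hat\bv_0,\dots,\hat\bv_{g-1}$. By
Lemma~\ref{error},
\[ \max_\Omega|Q\langle\bw,I\rangle|\leq H^{c(I)+O(1/\omega)}. \]
Together with (\ref{good}) this gives $\delta/2\leq O(1/\omega)$, which is
false for large $\omega$.

Fix such an $\omega$. We have shown that for $H\geq H_0$ fewer than
$\omega^4$ regular orbits contain a point $\alpha$ with $h(\alpha)\leq K$ at
which (\ref{system}) is solvable. Let $N$ be $\omega^4$ plus the number of
orbits that are not regular. Choose $\gamma\leq\frac12\omega^{-5/2}$ so
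small that $\gamma\sqrt{\log H_0}<\log2$. Then for $H<H_0$ only
$\alpha=\pm1$ is in question. This proves Theorem~\ref{sub}.

\subsection{The exponents of Roth and Schmidt}

\begin{proof}[Proof of Theorem~\ref{main}]
The poles of the $f_l$ lie in finitely many orbits, which we count as
exceptional. Suppose that (\ref{schmidt}) fails for $\alpha$ and $\ba$, and
say $|a_1|=\|\ba\|$. For $l\geq2$ let $c_l\geq0$ be the least multiple of
$\eps/(2r)$ with $\max(1,|a_l|)\leq H^{c_l}$. Put
$c_1=-\eps/2-\sum_{l\geq2}c_l$. Then $\ba$ solves (\ref{system}) for
\[ L_1=f_1x_1+\dots+f_rx_r,\qquad L_l=x_l\quad(l\geq2),\qquad
   e_l=0,\quad M_l=1. \]

These $r$ forms are independent. The form $L_1$ does not vanish on any
$T\neq0$, because the $f_l$ are linearly independent over $\C(z)$. So $L_1$
belongs to a set of forms that is independent on $T$, and
$c(T)\leq-\eps/2<e(T)$. There are only finitely many possibilities for the
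position of the largest coefficient and for $(c_l)$, independently of $H$.
Apply Theorem~\ref{sub} to each of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) follows from Theorem~\ref{main} for the functions $1$ and $f$.

For (b), apply (a) with $\eps/2$ at the heights $H=\exp(2^k)$,
$0\leq k\leq2X$. Take $C=\gamma^{-2}$. For a fraction in the stated range,
one of these $H$ lies between $\max(|a|,b)$ and its square, and then
$h(\alpha)\leq\gamma\sqrt{\log H}$. In all we discard $O(X)$ orbits, and each
contains $O(\log X)$ points with $h(\alpha)\leq\log X$.

For (c) we follow the argument of \cite{AB}. Let $\alpha$ be as in the
statement and let $n$ be a large multiple of $20$. Two of the first $Cn+1$
blocks of $n$ digits coincide, say those after the positions $u$ and $u+v$.
If $v<n/4$, replace $v$ by a multiple lying in $[n/4,n/2]$; the first $n/2$
digits still agree. So $v\geq n/4$ and $u+v\leq(C+1)n$, and there is an
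integer vector $\ba=(\beta^{u+v},\beta^u,a_3)$ with
\[ |f(\alpha)(a_1-a_2)-a_3|\leq\beta^{-n/2},\qquad
   \|\ba\|\leq H=\beta^{(C+2)n}. \]

Put $i_1=\lfloor20(u+v)/n\rfloor$ and $i_2=\lfloor20u/n\rfloor$, so that
$i_1-i_2\geq5$. Let $\sigma=1/(20C+40)$. Then $\ba$ solves (\ref{system})
with $L_1=x_1$, $L_2=x_2$, $L_3=f(z)(x_1-x_2)-x_3$, with $M_l=H^{e_l}$, and
with
\[ (c_1,c_2,c_3)=\sigma(i_1+1,\,i_2+1,\,-10),\qquad
   (e_1,e_2,e_3)=\sigma(i_1,\,i_2,\,0). \]

If $T$ is the line through $(1,1,0)$, then
$c(T)=\sigma(i_2+1)<\sigma i_1=e(T)$. On any other $T\neq0$ the form $L_3$
does not vanish, and we can complete it to an independent set by some of
$x_1,x_2$. Using the same coordinates for $e(T)$ gives
$c(T)\leq e(T)-8\sigma$. So Theorem~\ref{sub} applies to each of the finitely
many pairs $(i_1,i_2)$. Any finite set of points $\alpha$ as in (c) can be
treated with one common large $n$. Hence it meets a bounded number of
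orbits.
\end{proof}

\section{Irrationality of $\zeta_{\alpha,q}(2)$}

This section does not use the previous ones. Let $q=1/p$, let
$\alpha=u/v$ with $0<|u|<v$, and put $w_j=vp^j-u$. Then
\[ \xi=\zeta_{\alpha,q}(2)
   =\sum_{j\geq0}\frac{\alpha q^j}{(1-\alpha q^j)^2}
   =\sum_{j\geq0}\frac{uvp^j}{w_j^2}. \]
We consider the real $K\times K$ Gram matrix $G$ with entries
\[ G_{mn}=\sum_{k\geq0}F_{km}F_{kn},\qquad
   F_{kn}=\frac{q^{(k+n)/2}}{1-\alpha q^{k+n}},\qquad0\leq m,n<K. \]
Implied constants now depend on $p$ and $\alpha$.

\subsection{Integer polynomials}

On the diagonal we find the tails of $\xi$. Off the diagonal, partial
fractions make the sum telescope. For $m<n$ we get
\[ \alpha G_{nn}=\xi-\sum_{j<n}\frac{uvp^j}{w_j^2},\qquad
   \alpha G_{mn}=\frac{p^{(n-m)/2}}{p^{n-m}-1}\sum_{m\leq j<n}\frac{u}{w_j}. \]

Let $W_n=\prod_{j<n}w_j$, and let $d_n=\prod_{j=1}^n\Phi_j(p)$, where
$\Phi_j$ is the $j$th cyclotomic polynomial. The integer $d_n$ is divisible
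by $p^j-1$ for $1\leq j\leq n$, and $d_n^{1/n^2}\to p^{3/\pi^2}$ \cite{VA}.
Put
\[ \Delta_K(X)=\det\big(\alpha G+(X-\xi)\,\mathrm{Id}\big),\qquad
   N_K=\prod_{m=0}^{K-1}W_m^2\,d_{\max(m,K-1-m)}. \]

\begin{lemma}\label{int}
The polynomial $N_K\Delta_K$ has integer coefficients, and
\[ \log_pN_K=\left(\frac13+\frac7{4\pi^2}+o(1)\right)K^3. \]
\end{lemma}

\begin{proof}
Multiplying the entry $(m,n)$ by $p^{(n-m)/2}$ does not change the
determinant. It turns the half-integral powers of $p$ into $p^{n-m}$ above
the diagonal and into $1$ below it. Now multiply row $m$ by
$W_md_{\max(m,K-1-m)}$ and column $n$ by $W_n$. All entries then lie in
$\Z[X]$.

The asymptotic formula follows from $\log_pW_m=m^2/2+O(m)$ and
$\sum_m\max(m,K-1-m)^2\sim7K^3/12$.
\end{proof}

\subsection{Asymptotic behaviour}

\begin{lemma}\label{gram}
The matrix $G$ is positive definite. Its determinant and its least
eigenvalue $\lambda_K$ satisfy
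\[ \det G\leq p^{-2K^3/3+O(K^2)},\qquad\lambda_K\geq p^{-2K^2-O(K)}. \]
\end{lemma}

\begin{proof}
We use Cauchy's determinant
\[ \det\left(\frac1{1-x_iy_n}\right)
   =\frac{\prod_{i<i'}(x_i-x_{i'})\prod_{n<n'}(y_n-y_{n'})}
         {\prod_{i,n}(1-x_iy_n)} \]
with $y_n=\alpha q^n$ and $x_i=q^{k_i}$, where $0\leq k_0<\dots<k_{K-1}$. We
have $|x_i-x_{i'}|\leq q^i$ for $i<i'$ and $|y_n-y_{n'}|\leq q^n$ for $n<n'$.
So each product in the numerator is at most $q^{\binom K3}$. The
Cauchy--Binet formula gives
\[ \det G=\sum_{k_0<\dots<k_{K-1}}\det(F_{k_in})^2
   \leq\frac{q^{4\binom K3}}{(1-q)^K(1-|\alpha|)^{2K^2}}, \]
which is the first estimate.

Next let $F=(F_{kn})_{0\leq k,n<K}$, so that $x_k=q^k$. The matrix
$G-F^{\mathsf T}F$ is positive semidefinite. Apply Cauchy's formula to $F$
and to its cofactors. It shows that $F$ is invertible, and that the entry
$(n,k)$ of $F^{-1}$ has modulus at most
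\[ e^{O(K)}\prod_{k'\neq k}|x_k-x_{k'}|^{-1}
   \prod_{n'\neq n}|y_n-y_{n'}|^{-1}\leq p^{K^2+O(K)}. \]
Here we used $|q^k-q^{k'}|\geq(1-q)q^{k'}$ for $k\neq k'$. This gives the
second estimate.
\end{proof}

\subsection{The measure of irrationality}

Let $\sigma_0=\frac13-\frac7{4\pi^2}$, which is positive, and fix $\sigma$
with $0<\sigma<\sigma_0$. Let $a$ and $b$ be integers, not necessarily
coprime, with $b$ large. Take the least $K$ with $p^{\sigma K^2}\geq b$.

Suppose that $|\xi-a/b|\leq|\alpha|\lambda_K/2$. Then each eigenvalue of
$G+\alpha^{-1}(a/b-\xi)\,\mathrm{Id}$ lies between $1/2$ and $3/2$ times the
corresponding eigenvalue of $G$. By Lemmas~\ref{int} and~\ref{gram},
$b^KN_K\Delta_K(a/b)$ is a non-zero integer of absolute value at most
\[ b^KN_K\,(3/2)^K\det G\leq p^{(\sigma-\sigma_0+o(1))K^3}<1. \]
This is impossible. Hence for all large $b$ and all $a$,
\[ \left|\xi-\frac ab\right|>p^{-2K^2-O(K)}\geq b^{-2/\sigma-o(1)}. \]
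Since $a/b$ need not be reduced, $\xi$ is irrational. Letting $\sigma$ tend
to $\sigma_0$ we find
\[ \mu(\xi)\leq\frac2{\sigma_0}=\frac{24\pi^2}{4\pi^2-21}, \]
and Theorem~\ref{dilog} is proved.

\end{document}
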